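\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\df}{\mathrm d}
\newcommand{\RCW}{\mathrm{RCW}}
\newcommand{\DCW}{\mathrm{DCW}}
\newcommand{\RSG}{\mathrm{RSG}}
\newcommand{\DSG}{\mathrm{DSG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp Comparison of Convergence Rates for Deterministic-Scan and Random-Scan Component-Wise Markov Chains}
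\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random-scan and deterministic-scan component-wise Markov chains are known to have comparable spectral gaps. A deterministic scan is not reversible, however, so its gap does not determine its rate of convergence. For Gibbs samplers with two blocks, the rates of the two scans determine each other. For three or more blocks, their relation has been open. We determine how much faster than the random scan a deterministic scan can be. With $d$ blocks and Gibbs or other positive updates, the gain in the number of updates needed to reach $L^2$ error $\varepsilon$ is at most of order $\log^{1-2/d}(1/\varepsilon)$, for every target, provided at least $\log(1/\varepsilon)$ sweeps are run. For Gibbs samplers with Gaussian targets on $\R^N$, the gain in the asymptotic rate is at most of order $N^{1-2/d}$. Both orders are attained for every $d$.

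As an application, we show that convergence rates obey no solidarity principle. A three-block Gibbs sampler can have rate arbitrarily close to $0$ under deterministic scan and arbitrarily close to $1$ under random scan. Merging two blocks, or reordering four, can cause the same change. This gives a negative answer to a problem of Chlebicka, {\L}atuszy\'nski and Miasojedow in the form in which they posed it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many Markov chain Monte Carlo algorithms split the state into $d$ blocks and change one block at a time. The Gibbs sampler draws the block from its full conditional distribution, and conditional Metropolis--Hastings replaces that draw by a reversible move. The updates can be applied to randomly chosen blocks or to all blocks in a fixed order. Which scan converges faster, and by how much, is an old question \cite{Amit,He,RR15,RS}.

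Two quantities are used to answer it. For a kernel $K$ with invariant distribution $\Pi$, the $L^2(\Pi)$ \emph{spectral gap} and \emph{convergence rate} are
\[
\eta_K=1-\|K-\Pi\|,\qquad \rho_K=\lim_{k\to\infty}\|K^k-\Pi\|^{1/k}.
\]
A random scan is reversible, so $\rho_K=1-\eta_K$. For a deterministic scan one only has $\rho_K\le1-\eta_K$. On a finite state space, $\rho_K$ is the largest modulus of a nontrivial eigenvalue. For Gaussian targets it is the criterion by which Roberts and Sahu \cite{RS} compare scans, blockings and parameterizations.

The gaps are now well understood. Chlebicka, {\L}atuszy\'nski and Miasojedow \cite{CLM} proved that if one Gibbs scan has a gap, then all do. Gaitonde and Mossel \cite{GM} gave polynomial comparisons in both directions, and Mak and Hobert \cite{MH} treated blocked and collapsed samplers. Kwon, Jones and Qin \cite{KJQ} extended the comparison to general reversible updates under a block-wise contraction condition, and Kwon \cite{Kwon} sharpened it. These results show that a deterministic Gibbs scan is never slower than the random scan by more than a factor of order $d^2$. They also limit how much faster it can be over one sweep, or up to a fixed accuracy.

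Much less is known about the rates. For $d=2$, Qin and Jones \cite{QJ} proved that the random-scan and deterministic-scan Gibbs rates satisfy $\rho_{\RSG}=(1+\sqrt{\rho_{\DSG}})/2$. Relations for larger $d$ are available for special classes, such as Gaussian targets with nonnegative partial correlations \cite{RS}. Open Problem~3.7 of \cite{CLM} asks whether a polynomial lower bound on $1-\rho_{\DSG}$, as a function of $d$, implies one on $1-\rho_{\RSG}$. The answer is affirmative when $\rho_{\DSG}$ is replaced by the operator norm, or when mixing times are compared \cite{GM}. Those arguments do not bound the rate itself, which is the quantity defined in \cite{CLM}.

We now state the results. Let $P_j$ be the Gibbs update of block $j\in[d]$, and let $K_j$ be any $\Pi$-reversible update of that block. Put
\[
P_{\RCW}=\frac1d\sum_{j=1}^dK_j,\qquad P_{\DCW}=K_d\cdots K_1 .
\]
When $K_j=P_j$ for all $j$, we write $P_{\RSG}$ and $P_{\DSG}$. An update is \emph{positive} if it is positive semidefinite on $L^2(\Pi)$. Gibbs updates, lazy updates, Gaussian random-walk Metropolis updates and slice updates are all positive \cite{Bax,RU}.

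The first theorem converts an error bound for the deterministic scan, at any accuracy, into a gap for the random scan. It makes no assumption on $\Pi$. The proof is in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
Let $d\ge2$. Suppose that $\|P_{\DCW}^k-\Pi\|\le e^{-L}$, where $k$ is an integer and $1\le L\le k$.
\begin{enumerate}
\item[(a)] If every $K_j$ is positive, then
\[
\eta_{\RCW}\ge\frac{L^{2/d}}{750\,dk}.
\]
\item[(b)] If $\|K_j-P_j\|\le\lambda_0<1$ for every $j$, then
\[
\eta_{\RCW}\ge\frac{(1-\lambda_0)L^{1-\alpha}}{360\,dk},\qquad
\alpha=\frac2\pi\arctan\Big(\frac{1+\lambda_0}{1-\lambda_0}\cot\frac{\pi}{d+1}\Big)<1 .
\]
\end{enumerate}
\end{theorem}

For Gibbs updates, the case $L=1$ follows from the quantum union bound \cite{Gao}; see also \cite{Kwon}. What is new is the power of $L$. To interpret it, count the block updates that each scan needs to reach error $\varepsilon$:
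\[
\tau_{\RCW}(\varepsilon)=\min\{m\ge1:\|P_{\RCW}^m-\Pi\|\le\varepsilon\},\qquad
\tau_{\DCW}(\varepsilon)=d\min\{k\ge1:\|P_{\DCW}^k-\Pi\|\le\varepsilon\}.
\]

\begin{corollary}\label{cor:upper}
Let $d\ge2$ and let every $K_j$ be positive.
\begin{enumerate}
\item[(a)] For every $L\ge1$,
\[
\tau_{\RCW}(e^{-L})\le1600\,L^{1-2/d}\max\{\tau_{\DCW}(e^{-L}),\,dL\}.
\]
\item[(b)] If $\|P_{\DCW}^k-\Pi\|\le M\rho^k$ for all $k\ge1$, with $M\ge1$ and $0\le\rho<1$, then
\[
1-\rho\le2250\,(1+\log M)^{1-2/d}\,d\,\eta_{\RCW}.
\]
\item[(c)] If the state space has $N$ points, or if $\Pi$ is a nondegenerate Gaussian on $\R^N$ and $K_j=P_j$ for all $j$, then
\[
1-\rho_{\DCW}\le10500\,N^{1-2/d}\,d\,\eta_{\RCW}.
\]
\end{enumerate}
\end{corollary}

The term $dL$ in (a) cannot be dropped: for independent blocks one sweep is exact, while the random scan needs about $dL$ updates. For $d=2$ the exponent vanishes, in agreement with \cite{QJ}. For every larger $d$ it is optimal, as the next theorem shows. The proof is in Section~\ref{sec:gauss}.

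\begin{theorem}\label{thm:sharp}
Let $d\ge3$ and let $n\ge2$ be even. There is a Gaussian target on $\R^N$, $N=(d-1)n$, with $d$ blocks and the following properties.
\begin{enumerate}
\item[(a)] For every $L\ge1$ with $L\le n\le3L$,
\[
\tau_{\RSG}(e^{-L})\ge\tfrac1{72}\,L^{1-2/d}\max\{\tau_{\DSG}(e^{-L}),\,dL\}.
\]
\item[(b)] $\|P_{\DSG}^k-\Pi\|\le2^{n+1}\rho^k$ for all $k\ge1$, for some $\rho$ with $1-\rho\ge\frac1{16}n^{1-2/d}\,d\,\eta_{\RSG}$.
\item[(c)] $1-\rho_{\DSG}\ge\frac14n^{1-2/d}\,d\,\eta_{\RSG}$.
\end{enumerate}
\end{theorem}

The largest possible gain at accuracy $e^{-L}$, in the sense of Corollary~\ref{cor:upper}(a), is therefore $L^{1-2/d}$, up to constants that do not depend on $d$. In Section~\ref{sec:app} the same construction is used to show that no dimension-free solidarity of rates holds.

\begin{theorem}\label{thm:fail}
Let $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] There is a three-block Gaussian target with $\rho_{\DSG}\le\varepsilon$ and $\rho_{\RSG}\ge1-\varepsilon$. If its first two blocks are merged, the deterministic-scan rate is at least $1-\varepsilon$.
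\item[(b)] There is a four-block Gaussian target for which one scan order has rate at most $\varepsilon$ and another has rate at least $1-\varepsilon$.
\item[(c)] There is a strictly positive distribution on a product of three finite sets with $\rho_{\DSG}\le5/6$ and $\rho_{\RSG}\ge1-\varepsilon$.
\end{enumerate}
\end{theorem}

Part (c) answers Open Problem~3.7 of \cite{CLM} in the negative; see Remark~\ref{rem:OP}. The numbers of blocks are minimal. Two blocks are covered by \cite{QJ}, and with three blocks all six orders have the same rate, because they differ by rotation and reversal. Merging blocks does not increase the operator norm in the three-block setting of \cite{LWK}, but it was known that it can worsen the rate \cite{RS}. Part (a) shows that this loss is unbounded.

Several ingredients come from earlier work. Delyon and Delyon \cite{DD} showed that the numerical range of a product of projections lies in a sector with vertex $1$, and Badea and Seifert \cite{BS} used this to study alternating projections. We need the exact angle, which comes from the isoperimetric inequality for polygons \cite{FTT}. Fractional powers are a standard source of sectorial operators with small spectrum \cite{Dungey,Lyubich}, and triangular Toeplitz matrices are standard examples of misleading eigenvalues \cite{TE}. For general Markov chains, Mehta and Schulman \cite{MS} separated eigenvalues from conductance, but their chains are not component-wise samplers. The two main steps here are Proposition~\ref{prop:resolvent}, which turns decay at a single time into a sharp resolvent bound, and Proposition~\ref{prop:realize}, which realizes a prescribed sectorial matrix as a Gibbs sweep.

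\section{Notation and problem setup}\label{sec:notation}

Let $\Pi$ be a probability measure on a product $\X=\X_1\times\dots\times\X_d$ of Polish spaces. The symbol $\Pi$ also denotes the operator $f\mapsto\int f\,\df\Pi$. Let $L^2_0$ be the complex Hilbert space of mean-zero functions in $L^2(\Pi)$. Each $K_j$ is a self-adjoint contraction of $L^2_0$, and $P_j$ is the conditional expectation given $x_{-j}=(x_i)_{i\ne j}$. If $K$ is a product or mixture of updates, then $\|K^k-\Pi\|$ is the norm of $K^k$ on $L_0^2$, and it is nonincreasing in $k$.

Both parts of Theorem~\ref{thm:upper} imply
\begin{equation}\label{eq:lower}
K_j\succeq-\lambda_0I\qquad(j\in[d]),
\end{equation}
with $\lambda_0=0$ in part (a). Define
\[
\Lambda=\inf\Big\{\sum_{j=1}^d\ip{f}{(I-K_j)f}:\ f\in L^2_0,\ \|f\|=1\Big\}.
\]
Under \eqref{eq:lower}, the spectrum of $P_{\RCW}$ on $L^2_0$ lies in $[-\lambda_0,1-\Lambda/d]$. Hence
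\begin{equation}\label{eq:eta}
\eta_{\RCW}\ge\min\{1-\lambda_0,\ \Lambda/d\},
\end{equation}
and $\eta_{\RCW}=\Lambda/d$ for positive updates.

The numerical range of a bounded operator $A$ is $W(A)=\{\ip{f}{Af}:\|f\|=1\}$. For $\alpha\in[0,1)$, let
\[
\Sigma_\alpha=\{0\}\cup\{w\in\mathbb C\setminus\{0\}:|\arg w|\le\alpha\pi/2\}.
\]
We use the theorem of Crouzeix and Palencia \cite{CP}: if $A$ is a bounded operator on a Hilbert space and $h$ is holomorphic near the closure of $W(A)$, then
\begin{equation}\label{eq:CP}
\|h(A)\|\le(1+\sqrt2)\sup_{w\in W(A)}|h(w)| .
\end{equation}

For Gaussian targets, everything reduces to matrices. Let $\Pi=\mathcal N(0,Q^{-1})$ on $\R^N$, and let $\|\cdot\|_Q$ be the operator norm for the inner product $x^\top Qy$. Let $\pi_j$ be the linear map that replaces $x_j$ by its conditional mean given $x_{-j}$. Then $G=\pi_d\cdots\pi_1$ is the block Gauss--Seidel matrix of $Q$. Write $\psi_{\min}$ and $\psi_{\max}$ for extreme eigenvalues. The following lemma is essentially known \cite{Amit,RS}; a proof is included in Appendix~\ref{app:A}.

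\begin{lemma}\label{lem:gauss}
For $\Pi=\mathcal N(0,Q^{-1})$, the operator $P_{\DSG}$ is compact and $\|P_{\DSG}^k-\Pi\|=\|G^k\|_Q$ for all $k\ge1$. In particular, $\rho_{\DSG}$ is the spectral radius of $G$. If every diagonal block of $Q$ is an identity matrix, then $d\,\eta_{\RSG}=\psi_{\min}(Q)$.
\end{lemma}

\section{From the deterministic-scan chain to the random-scan chain}\label{sec:upper}

\subsection{A resolvent bound for a sweep}

The proof of Theorem~\ref{thm:upper} passes through the inverse of $I-P_{\DCW}$ on $L^2_0$. The first lemma shows that a bound on this inverse gives a gap for the random scan. It uses the telescoping argument behind the union bound of \cite{Gao}. The second lemma locates the numerical range of a sweep. Both are proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:union}
Assume \eqref{eq:lower} with $\lambda_0<1$, and let $T$ be the restriction of $P_{\DCW}$ to $L_0^2$. If $I-T$ is invertible, then
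\[
\Lambda\ge\frac{1-\lambda_0}{2\|(I-T)^{-1}\|}.
\]
\end{lemma}

\begin{lemma}\label{lem:sector}
Let $K_1,\dots,K_p$ be self-adjoint operators with spectra in $[-\lambda_0,1]$, where $0\le\lambda_0<1$. For any vector $u$, the number $w=\ip{u}{(I-K_p\cdots K_1)u}$ satisfies $\re w\ge0$ and
\[
|\im w|\le\frac{1+\lambda_0}{1-\lambda_0}\,\cot\Big(\frac{\pi}{p+1}\Big)\re w .
\]
\end{lemma}

The next result is the main step.

\begin{proposition}\label{prop:resolvent}
Let $T$ be a contraction on a complex Hilbert space, and suppose that $A=I-T$ satisfies $W(A)\subset\Sigma_\alpha$ for some $\alpha\in[0,1)$. If $\|T^k\|\le e^{-L}$ with $1\le L\le k$, then $A$ is invertible and
\[
\|A^{-1}\|\le180\,k\,L^{\alpha-1}.
\]
\end{proposition}

\begin{proof}
Since $\|T^j\|\le e^{-\lfloor j/k\rfloor}$, the Neumann series converges and $\|A^{-1}\|\le k/(1-e^{-1})\le1.6k$. This proves the claim for $L\le5$, so let $L>5$. The sectors increase with $\alpha$ and the bound is continuous in $\alpha$, so we may assume $\alpha>0$.

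\smallskip\noindent\emph{Step 1: continuous time.}
Put $t=4k$. The operator $e^{-tA}$ is the average of $T^Y$, where $Y$ is Poisson with mean $t$. Chernoff's bound gives $\Pr(Y<k)\le e^{-4k}(4e)^k\le e^{-k}$. Therefore
\begin{equation}\label{eq:poisson}
\|e^{-tA}\|\le e^{-L}+e^{-k}\le2e^{-L}.
\end{equation}

\smallskip\noindent\emph{Step 2: a scalar identity.}
For $w$ in the interior of $\Sigma_\alpha$, the number $\zeta=w^{1/\alpha}$ has positive real part, and
\[
w=\zeta^\alpha=\int_0^\infty(1-e^{-s\zeta})\,\nu(\df s),\qquad
\nu(\df s)=\frac{\alpha\,s^{-1-\alpha}}{\Gamma(1-\alpha)}\,\df s .
\]
Choose $s_0$ so that $t\,\nu((s_0,\infty))=t s_0^{-\alpha}/\Gamma(1-\alpha)=L/4$. Split $tw=\phi_1(w)+\phi_2(w)$, where $\phi_1$ is $t$ times the integral over $(0,s_0]$ and $\phi_2$ is $t$ times the integral over $(s_0,\infty)$. Both functions are holomorphic in the interior of $\Sigma_\alpha$, and
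\[
\re\phi_1\ge0,\qquad|\phi_1|\le m|\zeta|,\qquad|\phi_2|\le L/2,
\]
where
\[
m=t\int_0^{s_0}s\,\nu(\df s)=\frac{\alpha}{1-\alpha}\,\frac L4\,s_0 .
\]
Since $\Gamma\ge0.88$ on $[1,2]$,
\begin{equation}\label{eq:m}
m^\alpha=\frac{\alpha^\alpha(1-\alpha)^{1-\alpha}}{\Gamma(2-\alpha)}\;t\,\Big(\frac L4\Big)^{\alpha-1}\le18.2\,k\,L^{\alpha-1}.
\end{equation}
Define $h_1(w)=(1-e^{-\phi_1(w)})/w$ and $h_2(w)=e^{\phi_2(w)}$. Then
\begin{equation}\label{eq:identity}
1=h_1(w)\,w+h_2(w)\,e^{-tw}.
\end{equation}
We have $|h_2|\le e^{L/2}$. Also $|1-e^{-\phi_1}|\le\min\{2,m|\zeta|\}\le2m^\alpha|w|$, so $|h_1|\le2m^\alpha$.

\smallskip\noindent\emph{Step 3: functional calculus.}
For $\delta>0$, the closure of $W(A+\delta I)$ is a compact subset of the interior of $\Sigma_\alpha$. Apply \eqref{eq:identity} to $A+\delta I$, and use \eqref{eq:CP} and \eqref{eq:poisson}. With $\kappa=1+\sqrt2$, every vector $f$ satisfies
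\[
\|f\|\le2\kappa m^\alpha\|(A+\delta I)f\|+2\kappa e^{-L/2}\|f\| .
\]
Since $L>5$, we have $2\kappa e^{-L/2}\le1/2$. Letting $\delta\downarrow0$ gives $\|f\|\le4\kappa m^\alpha\|Af\|$, and \eqref{eq:m} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All operators act on $L_0^2$, and $T=K_d\cdots K_1$.

For (b), Lemma~\ref{lem:sector} with $p=d$ gives $W(I-T)\subset\Sigma_\alpha$. Proposition~\ref{prop:resolvent} and Lemma~\ref{lem:union} then give $\Lambda\ge(1-\lambda_0)L^{1-\alpha}/(360k)$. Since $L^{1-\alpha}\le k$, the claim follows from \eqref{eq:eta}.

For (a), one factor can be removed from the product. Put $X=K_d^{1/2}$ and $Y=K_d^{1/2}K_{d-1}\cdots K_1$, so that $T=XY$, and let $\tilde T=YX$. For any $f$, with $u=Xf$,
\[
\ip{f}{(I-\tilde T)f}=\big(\|f\|^2-\|u\|^2\big)+\ip{u}{(I-K_{d-1}\cdots K_1)u}.
\]
The first term is nonnegative. By Lemma~\ref{lem:sector} with $p=d-1$ and $\lambda_0=0$, the second lies in the sector of half-angle $\pi/2-\pi/d$. Hence $W(I-\tilde T)\subset\Sigma_{1-2/d}$. Moreover $\|\tilde T^{k+1}\|=\|YT^kX\|\le e^{-L}$. By Proposition~\ref{prop:resolvent} and the identity $(I-T)^{-1}=I+X(I-\tilde T)^{-1}Y$,
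\[
\|(I-T)^{-1}\|\le1+180(k+1)L^{-2/d}\le361\,kL^{-2/d}.
\]
Lemma~\ref{lem:union} gives $d\,\eta_{\RCW}=\Lambda\ge L^{2/d}/(722k)$.
\end{proof}

\subsection{Running times and convergence rates}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
(a) We may assume $\tau_{\DCW}(e^{-L})<\infty$. Apply Theorem~\ref{thm:upper}(a) with $k=\max\{\tau_{\DCW}(e^{-L})/d,\lceil L\rceil\}$. By reversibility,
\[
\tau_{\RCW}(e^{-L})\le1+L/\eta_{\RCW}\le1+750\,dk\,L^{1-2/d},
\]
and $dk\le2\max\{\tau_{\DCW}(e^{-L}),dL\}$.

(b) Take $L=1+\log M$ and $k=\lceil2L/(1-\rho)\rceil$. Then $M\rho^k\le e^{-L}$ and $L\le k\le3L/(1-\rho)$, so Theorem~\ref{thm:upper}(a) applies.

(c) In both cases $\|P_{\DCW}^k-\Pi\|=\|T^k\|$ for a contraction $T$ on a space of dimension at most $N$; in the Gaussian case this is Lemma~\ref{lem:gauss}. We may assume $\delta=1-\rho_{\DCW}>0$. Let $m=\lceil1/\delta\rceil\le2/\delta$, so that $T^m$ has spectral radius at most $e^{-1}$. In a Schur basis, $T^m$ is the sum of a diagonal matrix of norm at most $e^{-1}$ and a strictly triangular matrix of norm at most $2$. A product of these two matrices vanishes if it has $N$ or more strictly triangular factors. Hence
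\[
\|T^{7Nm}\|\le\sum_{i<N}\binom{7N}{i}2^ie^{-(7N-i)}\le9^N\big(e^{-1}+\tfrac29\big)^{7N}\le e^{-N}.
\]
Apply Theorem~\ref{thm:upper}(a) with $L=N$ and $k=7Nm\le14N/\delta$.
\end{proof}

\section{Gaussian targets with a prescribed sweep}\label{sec:gauss}

\subsection{Realizing a sectorial matrix}

For a real square matrix $R$, put $\sym R=(R+R^\top)/2$. If $\sym R\succ0$, define
\[
\slope(R)=\max_{v\ne0}\frac{|\im v^*Rv|}{\re v^*Rv}
=\big\|(\sym R)^{-1/2}(R-\sym R)(\sym R)^{-1/2}\big\|,
\]
where $v$ ranges over complex vectors. Call $R$ and $R'$ \emph{congruent} if $R'=Z^\top RZ$ for an invertible real $Z$. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By the real normal form of a skew-symmetric matrix, $R$ is congruent to
\begin{equation}\label{eq:normal}
(I_2+t_1J)\oplus(I_2+t_2J)\oplus\cdots,\qquad\slope(R)=t_1\ge t_2\ge\dots\ge0,
\end{equation}
with a final summand $1$ if the dimension is odd.

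For $g\in[0,1]$, let $H_g$ be the $(d-1)\times(d-1)$ lower triangular matrix with ones on the diagonal and $g$ everywhere below it. The next lemma, proved in Appendix~\ref{app:C}, shows that these matrices attain every slope below the limit in Section~\ref{sec:upper}.

\begin{lemma}\label{lem:Hg}
Let $d\ge3$ and $0<\theta<\pi/2-\pi/d$. There is $g_0\in(0,1)$, with $g_0\to0$ as $\theta\to0$, such that every $t\in[0,\tan\theta]$ equals $\slope(H_g)$ for some $g\in[0,g_0]$. Moreover, $H_g+H_g^\top-I\succeq(1-g)\sym H_g$ for all $g\in[0,1]$.
\end{lemma}

\begin{proposition}\label{prop:realize}
Let $d$, $\theta$ and $g_0$ be as in Lemma~\ref{lem:Hg}, and put
\[
c_0=1-g_0,\qquad\gamma=\{1-c_0(2-c_0)\cos^2\theta\}^{1/2}<1 .
\]
Let $n$ be even, and let $R$ be a real $n\times n$ matrix with $\sym R\succeq c_0^{-1}I$ and $\slope(R)\le\tan\theta$. Then there is a Gaussian target on $\R^{(d-1)n}$, with $d$ blocks, such that for all $k\ge1$,
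\begin{equation}\label{eq:real}
\|(I-R^{-1})^k\|\le\|P_{\DSG}^k-\Pi\|\le\max\{\|(I-R^{-1})^{k-1}\|,\ \gamma^{k-1}\},
\end{equation}
and
\[
d\,\eta_{\RSG}\le1/\psi_{\max}(\sym R).
\]
If $d=3$, the term $\gamma^{k-1}$ can be omitted.
\end{proposition}

\begin{proof}
\emph{The first $d-1$ blocks.}
Let $t_1,\dots,t_{n/2}$ be the numbers in the normal form \eqref{eq:normal} of $R$. Choose $g_i\in[0,g_0]$ with $\slope(H_{g_i})=t_i$, and let $H=\bigoplus_iH_{g_i}$. For $j\le d-1$, let block $j$ consist of the $j$th coordinate of every summand. With this grouping, $H$ is block lower triangular with identity diagonal blocks.

By \eqref{eq:normal}, $H_{g_i}$ is congruent to $(I_2+t_iJ)\oplus O_i$. Here $O_i$ has size $d-3$, and it is the identity plus a skew-symmetric matrix of norm at most $\tan\theta$. Put $O=\bigoplus_iO_i$. Then there is an invertible real matrix $Z$ with
\begin{equation}\label{eq:cong}
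H=Z^\top\hat RZ,\qquad\hat R=R\oplus c_0^{-1}O .
\end{equation}

\emph{The last block.}
Define $Q'=H+H^\top-I$ and $\tilde Q=Z^\top Z$. Since $\sym\hat R\succeq c_0^{-1}I$, Lemma~\ref{lem:Hg} gives
\[
0\prec\tilde Q\preceq c_0\sym H\preceq Q'.
\]
We may therefore set
\begin{equation}\label{eq:Q}
B=(Q'-\tilde Q)^{1/2},\qquad Q=\begin{pmatrix}Q'&B\\B^\top&I\end{pmatrix}.
\end{equation}
The Schur complement $Q'-BB^\top$ equals $\tilde Q$, so $Q\succ0$. Take $\Pi=\mathcal N(0,Q^{-1})$. Write its points as $(u,v)$, where $u$ collects the first $d-1$ blocks and $v$ is block $d$. Both have dimension $(d-1)n/2$, and all diagonal blocks of $Q$ are identities.

\emph{The sweep.}
The Gauss--Seidel matrix $G$ maps $(u,v)$ to $(u',v')$, where
\[
u'=u-H^{-1}(Q'u+Bv),\qquad v'=-B^\top u'.
\]
Thus $G$ is a $Q$-contraction whose range lies in $\mathcal V=\{(u,-B^\top u)\}$. On $\mathcal V$, the $Q$-norm equals $|Zu|$, and $G$ acts by $u\mapsto(I-H^{-1}\tilde Q)u$. By \eqref{eq:cong},
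\[
Z(I-H^{-1}\tilde Q)Z^{-1}=I-\hat R^{-1}=(I-R^{-1})\oplus(I-c_0O^{-1}).
\]
Hence $\|(I-\hat R^{-1})^k\|\le\|G^k\|_Q\le\|(I-\hat R^{-1})^{k-1}\|$. The matrix $O$ is normal, with eigenvalues $1+\mathrm it$ where $|t|\le\tan\theta$, and
\[
\Big|1-\frac{c_0}{1+\mathrm it}\Big|^2=1-\frac{c_0(2-c_0)}{1+t^2}\le\gamma^2 .
\]
So $\|I-c_0O^{-1}\|\le\gamma$, and this summand is absent when $d=3$. Lemma~\ref{lem:gauss} gives \eqref{eq:real}.

\emph{The random scan.}
For $x=(u,-B^\top u)$ and $y=Zu$, we have $x^\top Qx=|y|^2$ and
\[
|x|^2=u^\top(I+Q'-\tilde Q)u=2y^\top\hat Ry-|y|^2\ge y^\top\hat Ry .
\]
Choosing $y$ to be a top eigenvector of $\sym R$, extended by zeros, gives $\psi_{\min}(Q)\le1/\psi_{\max}(\sym R)$. Lemma~\ref{lem:gauss} completes the proof.
\end{proof}

\subsection{Fractional powers of the shift}

Let $S$ be the $n\times n$ matrix with ones just below the diagonal and zeros elsewhere. Since $S^n=0$, any power series can be evaluated at $S$. For $\alpha\in(0,1)$ and $c\in(0,1]$, put
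\begin{equation}\label{eq:R}
R=c^{-1}(I-S)^{-\alpha}.
\end{equation}
All eigenvalues of $R$ equal $1/c$, although its symmetric part has an eigenvalue of order $n^\alpha/c$. The following estimates are proved in Appendix~\ref{app:C}.

\begin{lemma}\label{lem:frac}
Let $R$ be given by \eqref{eq:R}, and let $\theta=\alpha\pi/2$. Then:
\begin{enumerate}
\item[(i)] $\slope(R)\le\tan\theta$ and $\sym R\succeq c^{-1}2^{-\alpha}\cos\theta\cdot I$;
\item[(ii)] $\psi_{\max}(\sym R)\ge n^\alpha/(2c)$;
\item[(iii)] $I-R^{-1}$ has spectral radius $1-c$, and $\|(I-R^{-1})^k\|\le2^ne^{-ck/2}$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

By (i), Proposition~\ref{prop:realize} applies to $R$ whenever
\begin{equation}\label{eq:c1}
0<\alpha<1-\frac2d,\qquad c\le c_1:=c_0\,2^{-\alpha}\cos(\alpha\pi/2).
\end{equation}
The constant $c_1$ does not depend on $n$, and $c_1\to1$ as $\alpha\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
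Choose $\alpha\in(0,1-2/d)$ with $n^\alpha\ge\frac12n^{1-2/d}$, and let $c=\min\{c_1,1-\gamma\}$. Consider the target given by Proposition~\ref{prop:realize} for the matrix \eqref{eq:R}. Since $\gamma\le1-c\le e^{-c/2}$, Lemma~\ref{lem:frac} gives
\begin{equation}\label{eq:three}
\rho_{\DSG}=1-c,\qquad\|P_{\DSG}^k-\Pi\|\le2^ne^{-c(k-1)/2},\qquad d\,\eta_{\RSG}\le4c\,n^{-(1-2/d)}.
\end{equation}
This proves (c). Part (b) follows with $\rho=e^{-c/2}$, because $e^{c/2}\le2$ and $1-\rho\ge c/4$.

For (a), take $k=1+\lceil7L/c\rceil\le9L/c$. Since $n\le3L$, the middle bound in \eqref{eq:three} is at most $\exp(3L\log2-3.5L)\le e^{-L}$. Hence
\[
\max\{\tau_{\DSG}(e^{-L}),\,dL\}\le9dL/c .
\]
On the other hand, $\eta_{\RSG}=\psi_{\min}(Q)/d\le1/3$, so $-\log(1-\eta_{\RSG})\le2\eta_{\RSG}$. By reversibility and $n\ge L$,
\[
\tau_{\RSG}(e^{-L})\ge\frac{L}{2\eta_{\RSG}}\ge\frac{dL}{8c}\,L^{1-2/d}.
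\]
Comparing the last two displays proves (a).
\end{proof}

\section{Application: failure of solidarity for convergence rates}\label{sec:app}

Throughout this section, $d=3$ in Proposition~\ref{prop:realize}. Fix $\alpha\in(0,1/3)$ so small that $c_1\ge1-\varepsilon$, and take $c=c_1$ in \eqref{eq:R}. For each even $n$ we obtain a three-block Gaussian target $\Pi_n$ with precision matrix \eqref{eq:Q}. Here
\[
H=\begin{pmatrix}I&0\\C&I\end{pmatrix},\qquad Q'=\begin{pmatrix}I&C\\C&I\end{pmatrix},\qquad C=\operatorname{diag}(g_1,\dots,g_{n/2}).
\]
In particular, $\frac12I\preceq\sym H\preceq\frac32I$ and $c_0I\preceq Q'\preceq2I$. Proposition~\ref{prop:realize}, \eqref{eq:cong} and Lemma~\ref{lem:frac} give
\begin{equation}\label{eq:Pin}
\rho_{\DSG}=1-c_1\le\varepsilon,\qquad\eta_{\RSG}\le n^{-\alpha},\qquad
\psi_{\min}(\tilde Q)\le\frac{3/2}{\psi_{\max}(\sym R)}\le3n^{-\alpha}.
\end{equation}

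\subsection{Random scan and blocking}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(a)]
The first claim follows from \eqref{eq:Pin} for large $n$. If blocks $1$ and $2$ are merged, the Gauss--Seidel matrix acts on $\mathcal V$ by $u\mapsto(I-Q'^{-1}\tilde Q)u$. This map has an eigenvalue of at least $1-\psi_{\min}(\tilde Q)/c_0$, which tends to $1$ as $n\to\infty$.
\end{proof}

\begin{remark}
The rate in Theorem~\ref{thm:fail}(a) cannot be made exactly zero. For any Gaussian target, $\det(I-G)=\det Q/\prod_j\det Q_{j,j}$. By Fischer's inequality this is less than $1$ unless the blocks are independent, and then $G$ has a nonzero eigenvalue.
\end{remark}

\subsection{Scan order}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(b)]
Replace the last block $v$ of $\Pi_n$ by two blocks $v_a$ and $v_b$, and use the precision matrix
\[
\begin{pmatrix}Q'&B/\sqrt2&B/\sqrt2\\B^\top/\sqrt2&I&0\\B^\top/\sqrt2&0&I\end{pmatrix}.
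\]
Then $(u,(v_a+v_b)/\sqrt2)$ has law $\Pi_n$, and $(v_a-v_b)/\sqrt2$ is an independent standard Gaussian vector. The blocks $v_a$ and $v_b$ are conditionally independent given $u$, so updating them in succession is a joint update. The order $(1,2,a,b)$ therefore has the same rate as for $\Pi_n$, which is at most $\varepsilon$.

Now consider the order $(1,a,2,b)$. Write $u=(x_1,x_2)$, and let $B_1$ and $B_2$ be the corresponding block rows of $B$. A number $z\in(0,1)$ is an eigenvalue of the Gauss--Seidel matrix if and only if the following system has a nonzero solution:
\begin{align*}
zx_1+Cx_2+B_1(v_a+v_b)/\sqrt2&=0,&
zv_a+(zB_1^\top x_1+B_2^\top x_2)/\sqrt2&=0,\\
zx_2+zCx_1+B_2(zv_a+v_b)/\sqrt2&=0,&
v_b+(B_1^\top x_1+B_2^\top x_2)/\sqrt2&=0 .
\end{align*}
Eliminate $v_a$ and $v_b$, substitute $x_2=\sqrt z\,y_2$, and divide the equation for block $2$ by $\sqrt z$. The system becomes $F(z)(x_1,y_2)=0$, where
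\[
F(z)=\begin{pmatrix}zI-B_1B_1^\top&\sqrt z\,C-h(z)B_1B_2^\top\\ \sqrt z\,C-h(z)B_2B_1^\top&zI-B_2B_2^\top\end{pmatrix},\qquad
h(z)=\frac{z^{1/2}+z^{-1/2}}2 .
\]
The matrix $F(z)$ is symmetric, and $F(1)=\tilde Q\succ0$. We have $h'(1)=0$, $\|C\|\le1$ and $\|B\|^2\le2$, so
\[
F(1-\delta)=\tilde Q-\delta\sym H+O(\delta^2)
\]
in operator norm, uniformly in $n$. Fix $\delta\in(0,\varepsilon]$ so small that the error has norm at most $\delta/4$. Then $F(1-\delta)\preceq\tilde Q-(\delta/4)I$, and by \eqref{eq:Pin} this matrix has a negative eigenvalue for large $n$. By continuity, $F(z)$ is singular for some $z\in(1-\delta,1)$. So the order $(1,a,2,b)$ has rate at least $1-\varepsilon$.
\end{proof}

\subsection{Finite state spaces}

Eigenvalues of nonreversible chains can be very sensitive to perturbation, so discretization requires an argument. Let $\Pi$ be a nondegenerate Gaussian target with three blocks. For each block, fix an increasing sequence of finite partitions that generates the Borel $\sigma$-field and whose cells have positive Lebesgue measure. Let $\Pi^{(m)}$ be the joint law of the three cell labels at level $m$. It is strictly positive on a product of three finite sets. The following lemma is proved in Appendix~\ref{app:C}.

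\begin{lemma}\label{lem:finite}
We have $\limsup_m\eta_{\RSG}(\Pi^{(m)})\le\eta_{\RSG}(\Pi)$ and
\[
\limsup_{m\to\infty}\rho_{\DSG}(\Pi^{(m)})\le\max\{\rho_{\DSG}(\Pi),\ \sqrt{2/3}\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(c)]
By part (a), there is a Gaussian target with $\rho_{\DSG}\le1/2$ and $\eta_{\RSG}\le\varepsilon/2$. Since $\sqrt{2/3}<5/6$, Lemma~\ref{lem:finite} shows that $\Pi^{(m)}$ has the required properties for large $m$.
\end{proof}

\begin{remark}\label{rem:OP}
For $d\ge3$, take the target in Theorem~\ref{thm:fail}(c) with $\varepsilon=e^{-d}$, and append $d-3$ independent blocks. Their updates commute with all others, so every one of the $d!$ deterministic scans has rate at most $5/6$. Testing on functions of the first three blocks gives $1-\rho_{\RSG}\le e^{-d}$. This is a counterexample to the implication in \cite[Open Problem~3.7]{CLM}. If each label is replaced by a uniform point in a corresponding subinterval of $[0,1]$, the same bounds hold for the single-site Gibbs sampler of a piecewise constant positive density on $[0,1]^d$. In contrast, Corollary~\ref{cor:upper}(c) gives an affirmative answer for Gaussian targets whose dimension is polynomial in $d$.
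\end{remark}

\section{Final Remarks}\label{sec:final}

The exponent $1-2/d$ describes how far the two-block relation between the scans extends. At a fixed accuracy, a deterministic scan with positive updates gains at most a constant factor over the random scan. The gain can grow with the required accuracy, and it can be unbounded in the limit. In particular, the samplers in Theorem~\ref{thm:fail} with rate near zero still need order $1/(d\,\eta_{\RSG})$ sweeps to reach error $1/e$. Corollary~\ref{cor:upper}(b) gives the general rule: for $d\ge3$, a geometric bound that beats the random-scan rate by a large factor $r$ must have a prefactor of at least $\exp(c\,r^{d/(d-2)})$, for some $c>0$. The rate alone is therefore not a safe criterion for choosing a scan or a blocking.

Three questions are not settled here. Corollary~\ref{cor:upper}(c) is sharp for Gaussian targets, but we do not know the true dependence on $N$ for finite state spaces. The alphabets in Remark~\ref{rem:OP} grow with $d$, so the problem of \cite{CLM} remains open when restricted to targets on $\{0,1\}^d$. Finally, we do not claim that the exponent in Theorem~\ref{thm:upper}(b) is optimal.

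\begin{thebibliography}{99}

\bibitem{Amit} Y. Amit. Convergence properties of the Gibbs sampler for perturbations of Gaussians. \emph{Ann. Statist.}, 24:122--140, 1996.

\bibitem{BS} C. Badea and D. Seifert. Ritt operators and convergence in the method of alternating projections. \emph{J. Approx. Theory}, 205:133--148, 2016.

\bibitem{Bax} P. H. Baxendale. Renewal theory and computable convergence rates for geometrically ergodic Markov chains. \emph{Ann. Appl. Probab.}, 15:700--738, 2005.

\bibitem{CLM} I. Chlebicka, K. {\L}atuszy\'nski, and B. Miasojedow. Solidarity of Gibbs samplers: the spectral gap. \emph{Ann. Appl. Probab.}, 2025. Numbering as in arXiv:2304.02109.

\bibitem{CP} M. Crouzeix and C. Palencia. The numerical range is a $(1+\sqrt2)$-spectral set. \emph{SIAM J. Matrix Anal. Appl.}, 38:649--655, 2017.

\bibitem{DD} B. Delyon and F. Delyon. Generalization of von Neumann's spectral sets and integral representation of operators. \emph{Bull. Soc. Math. France}, 127:25--41, 1999.

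\bibitem{Dungey} N. Dungey. Subordinated discrete semigroups of operators. \emph{Trans. Amer. Math. Soc.}, 363:1721--1741, 2011.

\bibitem{FTT} K. Fan, O. Taussky, and J. Todd. An algebraic proof of the isoperimetric inequality for polygons. \emph{J. Washington Acad. Sci.}, 45:339--342, 1955.

\bibitem{GM} J. Gaitonde and E. Mossel. Comparison theorems for the mixing times of systematic and random scan dynamics. arXiv:2410.11136.

\bibitem{Gao} J. Gao. Quantum union bounds for sequential projective measurements. \emph{Phys. Rev. A}, 92:052331, 2015.

\bibitem{He} B. He, C. De Sa, I. Mitliagkas, and C. R\'e. Scan order in Gibbs sampling: models in which it matters and bounds on how much. In \emph{Advances in Neural Information Processing Systems}, 2016.

\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Kwon} Y. Kwon. Cost comparisons for random and deterministic scans in component-wise Markov chains. arXiv:2610.01121, 2026.

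\bibitem{KJQ} Y. Kwon, G. Jones, and Q. Qin. Solidarity of spectral gaps for component-wise Markov chains. arXiv:2604.23229, 2026.

\bibitem{LWK} J. S. Liu, W. H. Wong, and A. Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika}, 81:27--40, 1994.

\bibitem{Lyubich} Yu. Lyubich. The single-point spectrum operators satisfying Ritt's resolvent condition. \emph{Studia Math.}, 145:135--142, 2001.

\bibitem{MH} X. Mak and J. P. Hobert. Extensions of the solidarity principle of the spectral gap for Gibbs samplers to their blocked and collapsed variants. arXiv:2601.06745, 2026.

\bibitem{MS} J. C. Mehta and L. J. Schulman. Edge expansion and spectral gap of nonnegative matrices. In \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2020.

\bibitem{QJ} Q. Qin and G. L. Jones. Convergence rates of two-component MCMC samplers. \emph{Bernoulli}, 28:859--885, 2022.

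\bibitem{RR15} G. O. Roberts and J. S. Rosenthal. Surprising convergence properties of some simple Gibbs samplers under various scans. \emph{Int. J. Statist. Probab.}, 5:51--60, 2015.

\bibitem{RS} G. O. Roberts and S. K. Sahu. Updating schemes, correlation structure, blocking and parameterization for the Gibbs sampler. \emph{J. Roy. Statist. Soc. Ser. B}, 59:291--317, 1997.

\bibitem{RU} D. Rudolf and M. Ullrich. Positivity of hit-and-run and related algorithms. \emph{Electron. Commun. Probab.}, 18, 2013.

\bibitem{TE} L. N. Trefethen and M. Embree. \emph{Spectra and Pseudospectra}. Princeton University Press, 2005.

\end{thebibliography}

\appendix

\section{Proofs in Section 2}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Identify $a\in\R^N$ with the linear function $x\mapsto a^\top Qx$. This is an isometry from the $Q$-inner product into $L_0^2$. The map $\pi_j$ is a $Q$-orthogonal projection, and $P_j$ acts on linear functions as $\pi_j$. The space $L_0^2$ is the orthogonal sum of the Wiener chaoses of orders $m\ge1$, and the $m$th chaos is the $m$th symmetric tensor power of the first. On it, $P_j$ acts as $\pi_j^{\otimes m}$ \cite[Chapter~4]{Janson}.

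Thus $P_{\DSG}^k$ acts on the $m$th chaos as $(G^k)^{\otimes m}$. Its norm there is at most $\|G^k\|_Q^m$, with equality for $m=1$. This gives the norm identity. The projections $\pi_j$ have no common nonzero fixed vector, so $\|G\|_Q<1$. Each chaos is finite dimensional, so $P_{\DSG}$ is compact.

Finally, $I-\pi_j^{\otimes m}\succeq(I-\pi_j)\otimes I^{\otimes(m-1)}$, so the infimum defining $\Lambda$ is attained on the first chaos. When the diagonal blocks of $Q$ are identities, $\sum_j(I-\pi_j)=Q$. Hence $d\,\eta_{\RSG}=\Lambda=\psi_{\min}(Q)$.
\end{proof}

\section{Proofs in Section 3}\label{app:B}

Both proofs use the identity
\begin{equation}\label{eq:polar}
\|u\|^2-\|v\|^2+\|u-v\|^2=2\re\ip{u}{u-v}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
Let $f\in L_0^2$ have norm $1$. Put $u_0=(I-T)^{-1}f$ and $u_j=K_ju_{j-1}$, so that $u_0-u_d=f$. By the Cauchy--Schwarz inequality for the positive forms $\ip{\cdot}{(I-K_j)\,\cdot}$,
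\[
1=\sum_{j=1}^d\ip{f}{(I-K_j)u_{j-1}}
\le\Big(\sum_{j=1}^d\ip{f}{(I-K_j)f}\Big)^{1/2}\Big(\sum_{j=1}^d\ip{u_{j-1}}{(I-K_j)u_{j-1}}\Big)^{1/2}.
\]
For $t\in[-\lambda_0,1]$ we have $(1-\lambda_0)(1-t)\le1-t^2$. By the spectral theorem and \eqref{eq:polar},
\[
(1-\lambda_0)\sum_{j=1}^d\ip{u_{j-1}}{(I-K_j)u_{j-1}}\le\|u_0\|^2-\|u_d\|^2\le2\re\ip{u_0}{f}\le2\|(I-T)^{-1}\| .
\]
Combine the two displays and take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sector}]
Let $u_0=u$ and $u_j=K_ju_{j-1}$, so that $w=\ip{u_0}{u_0-u_p}$. Regard $u_0,\dots,u_p$ as a closed polygon with $q=p+1$ vertices, indexed modulo $q$, and put
\[
D=\sum_{j=0}^{p}\|u_{j+1}-u_j\|^2 .
\]
Let $\beta=(1-\lambda_0)/(1+\lambda_0)\le1$. On $[-\lambda_0,1]$ we have $\beta(1-t)^2\le1-t^2$. Hence
\[
\beta\|u_j-u_{j-1}\|^2\le\|u_{j-1}\|^2-\|u_j\|^2\qquad(1\le j\le p).
\]
Summing, adding the closing edge and using \eqref{eq:polar} gives $\beta D\le2\re w$.

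For $1\le j\le p$, the number $\ip{u_{j-1}}{u_j}$ is real because $K_j$ is self-adjoint. Therefore
\[
|\im w|=\Big|\im\sum_{j=0}^p\ip{u_j}{u_{j+1}}\Big| .
\]
Expand $u_j=\sum_{l=0}^{q-1}e^{2\pi\mathrm ijl/q}\hat u_l$. Then
\[
|\im w|=q\,\Big|\sum_l\sin\frac{2\pi l}q\,\|\hat u_l\|^2\Big|,\qquad
D=4q\sum_l\sin^2\frac{\pi l}q\,\|\hat u_l\|^2 .
\]
Since $|\sin(2\pi l/q)|\le2\cot(\pi/q)\sin^2(\pi l/q)$ for every $l$, we obtain
\[
|\im w|\le\tfrac12\cot(\pi/q)\,D\le\beta^{-1}\cot(\pi/q)\re w .\qedhere
\]
\end{proof}

\section{Proofs in Sections 4 and 5}\label{app:C}

\begin{proof}[Proof of Lemma~\ref{lem:Hg}]
We have
\[
\sym H_g=(1-g/2)I+(g/2)\mathbf 1\mathbf 1^\top\succ0,\qquad
H_g+H_g^\top-I=(1-g)I+g\mathbf 1\mathbf 1^\top .
\]
Comparing the coefficients of $I$ and $\mathbf 1\mathbf 1^\top$ proves the last claim.

The function $g\mapsto\slope(H_g)$ is continuous on $[0,1]$. It vanishes at $0$ and is positive on $(0,1]$. Let $\omega=e^{2\pi\mathrm i/d}$ and $v=(\omega,\omega^2,\dots,\omega^{d-1})$. Then
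\[
v^*H_1v=\sum_{m=0}^{d-1}(d-1-m)\,\bar\omega^{\,m}=\frac d{1-\bar\omega}=\frac d2\Big(1-\mathrm i\cot\frac\pi d\Big),
\]
so $\slope(H_1)\ge\cot(\pi/d)>\tan\theta$. Let $g_0$ be the smallest $g$ with $\slope(H_g)=\tan\theta$. Then $g_0\in(0,1)$, and the intermediate value theorem gives every smaller slope. The slope is bounded away from zero on each interval $[\delta,1]$ with $\delta>0$, so $g_0\to0$ as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Let $f(z)=(1-z)^{-\alpha}=\sum_mf_mz^m$, which belongs to the Hardy space $H^1$. The matrix $cR=f(S)$ is the Toeplitz matrix of $f$.

(i) Identify $v\in\mathbb C^n$ with the polynomial $v(z)=\sum_{m<n}v_mz^m$. Then
\[
v^*f(S)v=\frac1{2\pi}\int_0^{2\pi}f(e^{\mathrm is})\,|v(e^{\mathrm is})|^2\,\df s .
\]
For $|z|=1$ and $z\ne1$, we have $|\arg f(z)|\le\theta$ and $|f(z)|\ge2^{-\alpha}$. Hence $\re f(z)\ge2^{-\alpha}\cos\theta$, and both claims follow.

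(ii) The sum $\mathbf 1^\top f(S)\mathbf 1=\sum_{m<n}(n-m)f_m$ is the coefficient of $z^{n-1}$ in $(1-z)^{-\alpha-2}$. Therefore
\[
\frac{\mathbf 1^\top f(S)\mathbf 1}{n}=\prod_{j=2}^n\Big(1+\frac\alpha j\Big)\ge\prod_{j=2}^n\Big(1+\frac1j\Big)^\alpha=\Big(\frac{n+1}2\Big)^\alpha\ge\frac{n^\alpha}2 .
\]

(iii) We have $I-R^{-1}=\varphi(S)$, where $\varphi(z)=1-c(1-z)^\alpha$. This matrix is triangular with diagonal entries $1-c$. The Taylor coefficients of $\varphi$ are nonnegative, and so are the coefficients $a_m$ of $\varphi^k$. Since $\|S\|\le1$ and $S^n=0$,
\[
\|\varphi(S)^k\|\le\sum_{m<n}a_m\le2^n\varphi(1/2)^k\le2^n(1-c/2)^k\le2^ne^{-ck/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $E_j^{(m)}$ be the conditional expectation, under $\Pi$, given the level-$m$ labels of the blocks other than $j$. On functions of the three labels, it is the Gibbs update of block $j$ for $\Pi^{(m)}$. Its range is contained in that of $P_j$, and $E_j^{(m)}\to P_j$ strongly by martingale convergence.

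For $f\in L_0^2$, let $f^{(m)}$ be its conditional expectation given all three labels. Then $f^{(m)}\to f$ and
\[
\ip{f^{(m)}}{(I-E_j^{(m)})f^{(m)}}\to\ip{f}{(I-P_j)f}.
\]
This proves the first claim.

For the second, put $T=P_3P_2P_1$ and $T_m=E_3^{(m)}E_2^{(m)}E_1^{(m)}$ on $L_0^2$. Suppose the claim fails. Along a subsequence there are unit vectors $f_m\in L^2_0$ with $T_mf_m=z_mf_m$, where $z_m\to z$ and $|z|>\max\{\rho_{\DSG}(\Pi),\sqrt{2/3}\}$. We may also assume that $f_m$ converges weakly to some $f$. Since $T_m^*\to T^*$ strongly, $Tf=zf$. As $|z|$ exceeds the spectral radius of $T$, it follows that $f=0$.

Suppressing the index $m$, let
\[
u_1=E_1^{(m)}f_m,\qquad u_2=E_2^{(m)}u_1,\qquad u_3=E_3^{(m)}u_2=z_mf_m .
\]
Then $u_1\to0$ weakly. By Lemma~\ref{lem:gauss}, $T$ is compact, so $\|Tu_1\|\to0$. Since $P_ju_j=u_j$ for each $j$,
\[
\|u_3-Tu_1\|=\|P_3(u_3-P_2u_1)\|\le\|u_3-u_2\|+\|P_2(u_2-u_1)\| .
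\]
By Pythagoras' theorem,
\[
\|u_3-u_2\|^2+\|u_2-u_1\|^2=\|u_1\|^2-\|u_3\|^2\le1-|z_m|^2 .
\]
Hence $|z_m|\le\|Tu_1\|+\sqrt{2(1-|z_m|^2)}$. In the limit, $|z|^2\le2(1-|z|^2)$, which contradicts $|z|^2>2/3$.
\end{proof}

\end{document}
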